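\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sv}[1]{\langle #1\rangle}
\newcommand{\rE}{\mathsf{E}}\newcommand{\rX}{\mathsf{X}}\newcommand{\rW}{\mathsf{W}}
\newcommand{\rY}{\mathsf{Y}}\newcommand{\rV}{\mathsf{V}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\sw}{\rightleftarrows}

\title{One symbol is enough for P systems with symport/antiport rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of determining the power of symport/antiport P systems that have only one symbol. Alhazov, Freund and Oswald showed that $s\geq2$ symbols and $m$ membranes generate all recursively enumerable sets of numbers when $s+m\geq6$, and the case $s=1$ has remained open. We show that systems with one symbol generate, and also accept, exactly the recursively enumerable sets. Seven membranes generate every such set. Four membranes accept every such set, and generate every such set that contains neither 0 nor 1. Two membranes do not suffice for generation, as every infinite set they generate contains an infinite arithmetic progression. We also improve the bounds for larger alphabets. Every recursively enumerable set is generated with two symbols and two membranes, and with four symbols and one membrane. Three symbols and one membrane suffice if a constant number of superfluous objects is allowed. Computational completeness is thereby decided for all pairs $(s,m)$ other than $(2,1)$ and $(1,3)$.
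\end{abstract}

\section{Introduction}

P systems with symport/antiport rules~\cite{PP} compute by moving objects between the regions of a tree of membranes, in a maximally parallel way. Objects are never rewritten, so it is natural to ask how many kinds of object are needed. P\u{a}un et al.~\cite{PPPR} obtained the family $NRE$ of all recursively enumerable (r.e.) sets of numbers with three symbols and four membranes. Alhazov and Freund~\cite{AF} obtained it with five symbols and one membrane. Alhazov, Freund and Oswald~\cite{AFO} then showed that $s\geq2$ symbols and $m$ membranes suffice whenever $s+m\geq 6$. To our knowledge these bounds have not been improved.

For one symbol, the survey of Verlan and Rogozhin~\cite{VR} records only that the regular sets can be generated. It singles out the characterisation of the families generated and accepted with one symbol as the most interesting open question on the number of symbols. Ibarra and Woodworth~\cite{IW} proved that certain restricted systems with very few symbols are not universal. One symbol is known to suffice for tissue P systems~\cite{AFOt}, but in that model every cell may communicate with the environment and each channel is used sequentially.

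Here we show that both one-symbol families are $NRE$. Table~\ref{tab:results} lists our results on generation together with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l|l}
symbols & membranes & sets generated & source\\ \hline
3 & 4 & $NRE$ & P\u{a}un et al.~\cite{PPPR}\\
5 & 1 & $NRE$ & Alhazov and Freund~\cite{AF}\\
$2\leq s\leq5$ & $6-s$ & $NRE$ & Alhazov et al.~\cite{AFO}\\
\textbf{3} & \textbf{1} & all r.e.\ sets of numbers $\geq k$ & \textbf{Theorem~\ref{thm:31}}\\
\textbf{4} & \textbf{1} & $NRE$ & \textbf{Theorem~\ref{thm:22}}\\
\textbf{2} & \textbf{2} & $NRE$ & \textbf{Theorem~\ref{thm:22}}\\
\textbf{1} & \textbf{4} & all r.e.\ sets of numbers $\geq 2$ & \textbf{Theorem~\ref{thm:14}}\\
\textbf{1} & \textbf{7} & $NRE$ & \textbf{Theorem~\ref{thm:17}}\\
\textbf{1} & \textbf{2} & not computationally complete & \textbf{Theorem~\ref{thm:lower}}\\ \hline
\end{tabular}
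\caption{Symport/antiport P systems with few symbols. The constant $k$ does not depend on the set.}\label{tab:results}
\end{table}

Our systems store the state of a counter machine as a number of identical objects. This technique is used in~\cite{PPPR,AFO}, and by Neary~\cite{Neary} for spiking neural P systems. As in~\cite{AFO}, wrong choices are punished by rules that produce a large number of objects. With one symbol there is an obstacle: the rules that remove objects at the end of a computation can also remove the evidence of a wrong choice. We avoid this by parking the state inside the system instead of removing it. We then prove correctness backwards from the halting configuration.

Section~\ref{sec:P} defines the systems. Section~\ref{sec:CM} shows that a nondeterministic machine with two counters can generate every r.e.\ set without encoding its output. Section~\ref{sec:upper} gives our small systems and Section~\ref{sec:lower} gives the lower bound. We finish with the cases that remain open.

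\section{P systems with symport/antiport rules}\label{sec:P}

Multisets are written as words, and $\lambda$ is the empty multiset.

\begin{definition}
A P system with symport/antiport rules is a tuple
\[\Pi=(O,\mu,w_1,\dots,w_m,E,R_1,\dots,R_m,i_0),\]
where:
\begin{enumerate}
\item $O$ is a finite alphabet of symbols, whose copies are called objects;
\item $\mu$ is a rooted tree of $m$ membranes, whose root 1 is the skin;
\item $w_i$ is the initial multiset in region $i$, the region enclosed by membrane $i$;
\item $E\subseteq O$ is the set of symbols in infinite supply in the environment, which is the region outside the skin;
\item $R_i$ is a finite set of rules $(u,out)$, $(v,in)$ and $(u,out;v,in)$ with $u,v\neq\lambda$, and $R_1$ has no rule $(v,in)$ with $v\in E^*$;
\item $i_0$ is a leaf of $\mu$, the output membrane.
\end{enumerate}
\end{definition}

A rule in $R_i$ moves $u$ from region $i$ to the region just outside it, and moves $v$ the other way. We say that it \emph{consumes} objects from one region and \emph{delivers} them to the other. A step applies a nonempty multiset of rules to disjoint sets of objects. The objects that are not consumed are \emph{idle}. Maximal parallelism is the requirement that the idle objects enable no rule. After the step, each region holds its idle objects and the objects delivered to it.

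A configuration is halting if it enables no rule. The result of a halting computation is the number of objects in region $i_0$, and $N(\Pi)$ is the set of all results. An accepting system instead has $n$ objects added to a fixed region at the start, and it accepts $n$ if some computation halts. All sets generated or accepted in this way are clearly r.e. In our constructions $E=O$.

\begin{definition}
A class of systems is \emph{computationally complete} if there is a constant $k$ such that every r.e.\ subset of $\{k,k+1,\dots\}$ is generated by a system in the class.
\end{definition}

This is the usual allowance of $k$ superfluous objects in the output region; see~\cite{AFR}.

\section{Counter machines}\label{sec:CM}

\begin{definition}
A 2-counter machine has counters $x,y\in\N$, a finite set of states including an initial state $q_0$ and a final state $q_f$, and a finite set of transitions $(q,op,q')$, none of which leaves $q_f$. Each $op$ is one of $\mathrm{inc}$, $\mathrm{dec}$ or $\mathrm{zero}$, applied to $x$ or to $y$. A $\mathrm{dec}$ transition can be taken only if its counter is positive, and a $\mathrm{zero}$ transition only if its counter is 0. The machine is nondeterministic.
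\end{definition}

Minsky's universal 2-counter machines~\cite{Minsky} need their input and output to be encoded. For deterministic machines this cannot be avoided~\cite{Schroeppel,IT}. We show that nondeterminism removes the need to encode the output. We begin with a fact about digits.

\begin{lemma}\label{lem:digits}
For all $m\geq1$ and $n\geq0$ there are $i,j\geq1$ and a number
\[v=m\cdot3^{i+1}+r=n\cdot4^{j+1}+r',\]
where $r$ has exactly $i$ digits in base 3, $r'$ has exactly $j$ digits in base 4, and none of these digits is 0.
\end{lemma}

\begin{proof}
We use Newhouse's gap lemma~\cite{Newhouse,PT}. The bridge at an endpoint of a bounded gap $G$ of a Cantor set in $\mathbb R$ is the interval that runs from this endpoint, away from $G$, up to the first gap at least as long as $G$ or to the end of the set. The thickness of the set is the infimum of the ratios $|\text{bridge}|/|G|$. The lemma states that two Cantor sets intersect if the product of their thicknesses exceeds 1 and neither lies in a component of the complement of the other.

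Let $C_b=\{\sum_{t\geq1}d_tb^{-t}:1\leq d_t\leq b-1\}$. This set has convex hull $[1/(b-1),1]$. Its longest gaps have length $1/(b(b-1))$ and their bridges have length $(b-2)/(b(b-1))$. By self-similarity its thickness is $b-2$. So $3^i(3m+C_3)$ and $4^j(4n+C_4)$ have thickness 1 and 2.

The ratios $3^i/4^j$ with $i,j\geq1$ are dense in the positive reals. Choose one slightly below $(4n+1)/(3m+\frac12)$, so that
\[4^j(4n+\tfrac13)<3^i(3m+\tfrac12)<4^j(4n+1)<3^i(3m+1).\]
The endpoints of the two sets then alternate, so the gap lemma gives a common point $\xi$. In both expansions of $\xi$, the digits after the radix point contribute a number in $(0,1]$. Hence $v=\lceil\xi\rceil-1$ is as required.
\end{proof}

\begin{theorem}\label{thm:cm}
There is a 2-counter machine $C$ with the following property. For every r.e.\ set $S\subseteq\N$ there is an $m$ such that, started with counters $(m,0)$, the pairs of counter values with which $C$ can reach $q_f$ are exactly the pairs $(n,0)$ with $n\in S$.
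\end{theorem}

\begin{proof}
Let $S_1,S_2,\dots$ be a standard enumeration of the r.e.\ sets. For $S=S_e$, let $m$ be the number with ternary expansion $1^e$. We keep a number $X$ in the first counter. Using the second counter as workspace, the machine can add or subtract a constant, multiply or divide by a constant, and branch on $X$ modulo a constant~\cite{Minsky}.

Let $F$ be the set of numbers with ternary expansion $1^e0u$, where $e\geq1$ and $u\in\{1,2\}^+$. Let $\pi(v)$ be obtained from $v$ by deleting base-4 digits from the right, up to and including the first 0. Let $D$ be the r.e.\ set of those $v\in F$ with $\pi(v)\in S_e$, where $e$ is read from $v$. The machine works in three stages.
\begin{enumerate}
\item It appends to $m$ the ternary digit 0 and then any nonempty word over $\{1,2\}$, obtaining some $v\in F$.
\item It continues, with $v$ unchanged, if and only if $v\in D$.
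\item It replaces $v$ by $\pi(v)$ and enters $q_f$.
\end{enumerate}
Every output lies in $S$, and by Lemma~\ref{lem:digits} every $n\in S$ is an output. Only stage 2 needs explanation.

We simulate a register machine in the exponents of distinct primes $7,13,19,\dots$, all greater than 3. The first three registers hold numbers $g$, $v'$ and $k$. The others are scratch registers. A fixed number of them suffices to compute any partial recursive function of $v'$ and $k$ and then be cleared~\cite{Minsky}. Let $Q$ be the product of all these primes. The machine replaces $v$ by $X_0=6Qv+4$, which is even, coprime to $Q$, and congruent to 1 modulo 3. It then simulates the registers by multiplying and dividing by their primes.

The machine guesses $v'$ and runs a semi-decision procedure for $v'\in D$. Let $\ell$ be the number of ternary digits of $v'$. It now suffices to check that $v\equiv v'\pmod{3^{\ell+1}}$. Indeed, the expansion of $v$ has only one 0 below its leading digit, so this congruence forces $v=v'$.

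Put $X_0'=6Qv'+4$. For $k=1,\dots,\ell+1$ the machine does the following. It computes the least $g$ such that
\[7^g13^{v'}19^kX_0'\equiv1+3^{k+1}\pmod{3^{k+2}}.\]
Such a $g$ exists because the powers of 7 cover all residues modulo $3^{k+2}$ that are 1 modulo 3. With the scratch registers cleared, the counter holds $X=7^g13^{v'}19^kX_0$. The machine then checks that the exponent of 3 in $X-1$ differs in parity from $k$, and blocks if it does not. To find this parity it subtracts 1 and multiplies by $2/3$ as often as possible, counting modulo 2. Since $X-1$ is odd, multiplying by $3/2$ as often as possible and adding 1 restores $X$.

If $v=v'$, the exponent is $k+1$ and every check succeeds. Conversely, suppose that $X_0\equiv X_0'\pmod{3^k}$, as holds for $k=1$. Then $3^k$ divides $X-1$. A successful check shows that $3^{k+1}$ divides $X-1$, so $X_0\equiv X_0'\pmod{3^{k+1}}$. After the last check we have $X_0\equiv X_0'\pmod{3^{\ell+2}}$, which is the required congruence. The machine clears all registers and recovers $v=(X_0-4)/(6Q)$.
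\end{proof}

In Theorems~\ref{thm:31} and~\ref{thm:22} we use a single operation $\mathrm{test}$, which can be taken if and only if $xy=0$. The operation $\mathrm{zero}\ x$ is replaced by the sequence $\mathrm{inc}\ y$, $\mathrm{test}$, $\mathrm{dec}\ y$, and symmetrically for $y$. (Neary~\cite{Neary} similarly keeps the other counters positive while one is tested.) Let $C'$ be the machine $C$ rewritten in this way.

\section{Small computationally complete systems}\label{sec:upper}

We start with the systems that have several symbols, since they show the backward argument in its simplest form. We write $u\to v$ for the skin rule $(u,out;v,in)$. Fix a sufficiently large multiple $H$ of 20. A \emph{code} is an even number in $[H+4,\,1.1H]$. Each state of $C'$ gets its own code. We write $c$ and $c'$ for the codes of the source and target of a transition, and $c_f$ for the code of $q_f$.

\begin{theorem}\label{thm:31}
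Systems with three symbols and one membrane are computationally complete.
\end{theorem}

\begin{proof}
We generate $\{H+n:n\in S\}$ for any r.e.\ set $S$. The constant $H$ depends only on $C'$.

\paragraph{Encoding and rules.}
The configuration $(q,x,y)$ is encoded as $p^ca^xb^{5y+3}$, where $c$ is the code of $q$. The initial multiset encodes $(q_0,m,0)$. Each transition gives one rule:
\[\begin{array}{ll@{\qquad}ll}
\mathrm{inc}\ x:&p^c\to p^{c'}a, & \mathrm{dec}\ x:&p^ca\to p^{c'},\\
\mathrm{inc}\ y:&p^c\to p^{c'}b^5, & \mathrm{dec}\ y:&p^cb^5\to p^{c'},\\
\mathrm{test}:&p^{c-1}\to p^{c'-1}.
\end{array}\]
There is also the final rule $p^{c_f}b^3\to p^H$, and there are three trap rules:
\[p^{H+1}\to p^{3H},\qquad p^2b\to p^{3H},\qquad pab^4\to p^{3H}.\]

\paragraph{Simulating a transition.}
Applying the rule of an inc or dec transition leaves no $p$ idle, so it is a maximal step. Applying the rule of a test leaves one $p$ idle. This is maximal if and only if the third trap rule is disabled, that is, if and only if $xy=0$. From the encoding of $(q_f,n,0)$ the final rule gives $p^Ha^n$, which is halting. So $H+n$ is generated for every $n\in S$.

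\paragraph{Halting computations.}
Every rule delivers at least $H$ copies of $p$. By the first trap rule, a halting configuration has at most $H$ copies. So the last step of a halting computation is one application of the final rule, with no $p$ idle. By the second trap rule, no $b$ remains. Thus the previous configuration encodes some $(q_f,n,0)$.

Now consider any step that ends in an encoding, with code $c'$. As $c'<2H$, the step applies exactly one rule, and this is not a trap rule. The rule delivers 0 or 5 copies of $b$, so some $b$ is idle. By the second trap rule at most one $p$ is idle, so the rule delivers $c'$ or $c'-1$ copies of $p$. It therefore belongs to a transition into the state with code $c'$, and one $p$ is idle exactly when this transition is a test. So the step starts in an encoding and simulates that transition. By backward induction the whole computation simulates a run of $C'$, and $n\in S$.
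\end{proof}

The systems of~\cite{AFO} already simulate two counters with four symbols and one membrane. We include a short construction for that case so that the exact output can be checked.

\begin{theorem}\label{thm:22}
Every r.e.\ set is generated by a system with four symbols and one membrane, and by a system with two symbols and two membranes.
\end{theorem}

\begin{proof}
\textbf{Four symbols.} Encode $(q,x,y)$ as $dp^ca^xb^y$. An increment of $x$ has the rule $dp^c\to dp^{c'}a$, a decrement has $dp^ca\to dp^{c'}$, and likewise for $y$ with $b$. A test has the rule $p^c\to p^{c'}$. The final rule is $(dp^{c_f},out)$, and the trap rules are $p\to p^{3H}$ and $dab\to p^{3H}$. A test leaves $d$ idle, so it is maximal exactly when $xy=0$. Hence each run of $C'$ is simulated and ends in $a^n$.

Conversely, no $p$ is ever idle, and the number of copies of $d$ never increases. So a halting computation ends with one application of the final rule, and all its earlier configurations contain exactly one $d$. In particular the final rule is not used earlier. A step that ends in an encoding therefore applies exactly one rule, namely that of a transition into the encoded state. Backward induction applies as before.

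\medskip\noindent\textbf{Two symbols.} Write $u\sw v$ for the rule of membrane 2 by which the skin gives $u$ and receives $v$. Let $R=3H/2$. We encode $(q,x,y)$ by $p^cb^{5y+3}$ in the skin and $p^{R-2}b^x$ in region 2, which is the output region.

We keep from Theorem~\ref{thm:31} the rules for $\mathrm{inc}\ y$, $\mathrm{dec}\ y$ and $\mathrm{test}$, and the first two trap rules. The third trap rule becomes $pb^4\sw p^{H+2}b$. The remaining rules are below. Each use of a line takes fresh codes $e,e+2,f,f+2$.
\[\begin{array}{llllll}
\mathrm{inc}\ x:&p^c\to p^eb,&p^eb\sw p^{e+2},&p^{e+2}\to p^{f+2},&p^{f+2}\sw p^f,&p^f\to p^{c'};\\
\mathrm{dec}\ x:&p^c\to p^e,&p^e\sw p^{e+2}b,&p^{e+2}b\to p^{f+2},&p^{f+2}\sw p^f,&p^f\to p^{c'};\\
\text{final}:&p^{c_f}\to p^{e+2},&p^{e+2}\sw p^e,&p^e\to p^f,&\lambda\sw p^R,&p^{f+R}b^3\to p^H.
\end{array}\]
The rules of a line are meant to be applied one per step, except that $p^e\to p^f$ and $\lambda\sw p^R$ are applied together. In the first two lines, the number of copies of $p$ in region 2 drops to $R-4$ and returns to $R-2$. In the final line it rises to $R$, and all these copies are then expelled. All these steps are maximal, and a test is again maximal exactly when $xy=0$. A run that ends in $(q_f,n,0)$ thus gives the halting configuration with $p^H$ in the skin and $b^n$ in region 2.

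For the converse, call $p^gb^j$ a \emph{stage} if $g$ is the number of copies of $p$ in the skin at one of the points of this simulation before halting, and $j$ has the residue modulo 5 that it has at that point. This residue is 3 or 4, and $g$ is either a code or the number $f+R$ of the final line. Every rule delivers at least $H$ copies of $p$ to the skin. As in Theorem~\ref{thm:31}, the last step of a halting computation therefore starts with $p^{f+R}b^3$ in the skin, which is a stage.

Consider a step that ends in a stage $p^gb^j$. Since $g<3H$, it applies at most two rules, and each delivers 0, 1 or 5 copies of $b$ to the skin. As $j\equiv3$ or $4\pmod5$, some $b$ is idle in the skin, and so at most one $p$ is. The deliveries of $p$ thus sum to $g$ or $g-1$, and each of them is $R$ or lies in $[H,1.1H]$.

If $g$ is a code, there is one delivery, made by a rule that leads to this stage. If $g=f+R$, then $2.5H<g\leq2.6H$, so the deliveries are $R$ and $f$. In both cases the step is an intended one and starts in a stage. Backward induction completes the proof.
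\end{proof}

With one symbol, a rule sees only two regions, and we have no second symbol with which to switch off the trap rules at the end. In the next system a single idle object in the skin keeps a trap rule active in a neighbouring region. This object leaves the skin only in the last step.

\begin{theorem}\label{thm:14}
Every r.e.\ subset of $\{2,3,\dots\}$ is generated by a system with one symbol and four membranes.
\end{theorem}

\begin{proof}
Let $S$ be the given set. We use a machine with one extra operation, $\mathrm{put}$, which adds one object to the output region. The machine starts with $(x,y)=(0,m)$ and runs $C$, with the counters interchanged, to produce in $y$ an element $n$ of $\{s-1:s\in S\}$. It then repeats the pair $\mathrm{dec}\ y$, $\mathrm{put}$, and finally takes a $\mathrm{zero}\ y$ transition to its final state $q_f$.

\paragraph{Encoding.}
The membrane structure is $[_1\,[_2\,]_2\,[_3\,[_4\,]_4\,]_3\,]_1$, and region 2 is the output region. There are four types of rule. A zero argument gives a symport rule.
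\[\begin{array}{ll}
\rE(k,l):&\text{the skin gives $k$ objects to the environment and receives $l$;}\\
\rX(k,l):&\text{the skin gives $k$ objects to region 2 and receives $l$;}\\
\rW(k,l):&\text{the skin gives $k$ objects to region 3 and receives $l$;}\\
\rY(k,l):&\text{region 3 gives $k$ objects to region 4 and receives $l$.}
\end{array}\]
Let $h$ be large enough for the choices of slots below, and set
\[U=20(h+1),\qquad K=20U,\qquad B=K+U/2,\qquad M=3K/2.\]
The \emph{slots} are the numbers $K+10,K+20,\dots,K+10h=B-10$.

The counters $x$ and $y$ are stored as $B+Ux$ objects in region 2 and $B+Uy$ objects in region 4. The \emph{control} of a configuration is the pair $(z,w)$ of the numbers of objects in regions 1 and 3. Write $\sv{c}=(c+1,0)$ and $[c]=(1,c)$. Each state $q$ gets its own slot, which we also call $q$, and is represented by the control $\sv q$. The initial configuration represents $(q_0,0,m)$.

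\paragraph{Rules.}
There are five auxiliary rules:
\[A_1=\rE(3,3K),\quad A_2=\rW(1,3),\quad A_3=\rW(0,K+1),\quad A_4=\rX(2,B+1),\quad A_5=\rY(1,B+U+1).\]
The other rules are given by a directed graph whose vertices are controls. An edge from $s$ to $t$ has a type and an \emph{idle pair} $\iota$. Its rule is the rule of that type which consumes $s-\iota$ from regions 1 and 3 and delivers $t-\iota$ to them. The idle pair is $(1,0)$, except that it is $(1,1)$ on edges marked $*$ and $(2,0)$ on edges marked $\dagger$. Each transition from $q$ to $q'$ contributes the path shown in Table~\ref{tab:paths}, with fresh slots $c$ and $d$.

\begin{table}[h]
\[\begin{array}{l|l}
\mathrm{inc}\ x&\sv q\ar\rE\sv{c+U}\ar\rX\sv c\ar\rE\sv{q'}\\
\mathrm{dec}\ x&\sv q\ar\rE\sv c\ar\rX\sv{c+U}\ar\rE\sv{q'}\\
\mathrm{zero}\ x&\sv q\ar{\rE\dagger}\sv{q'}\\
\mathrm{inc}\ y&\sv q\ar\rE\sv{c+U}\ar\rW[c+U]\ar\rY[c]\ar\rW\sv c\ar\rE\sv{q'}\\
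\mathrm{dec}\ y&\sv q\ar\rE\sv c\ar\rW[c]\ar\rY[c+U]\ar\rW\sv{c+U}\ar\rE\sv{q'}\\
\mathrm{zero}\ y&\sv q\ar\rE\sv{c+U}\ar\rW[c+U]\ar\rY[c]\ar{\rW*}(c,1)\ar{\rE*}(d,1)\\
&\qquad\ar{\rW*}[d]\ar\rY[d+U]\ar\rW\sv{d+U}\ar\rE\sv{q'}\\
\mathrm{put}&\sv q\ar\rE\sv{c+U+1}\ar\rX\sv c\ar\rE\sv d\ar\rX\sv{d+U}\ar\rE\sv{q'}
\end{array}\]
\caption{The paths of the control graph. For example, $\sv c\to\sv{c+U}$ has the rule $\rX(c,c+U)$, and $[c]\to(c,1)$ has the rule $\rW(0,c-1)$.}\label{tab:paths}
\end{table}

The graph also has a final path
\[\sv{q_f}\longrightarrow(M+B+2,0)\longrightarrow(K,0)\longrightarrow(0,K).\]
Its first edge applies two rules together, $A_4$ and $\rE(q_f-2,M)$, with idle pair $(1,0)$. Its second edge applies $\rE(M+B+1,K-1)$ with idle pair $(1,0)$. Its third edge applies $\rW(K,0)$ with idle pair $(0,0)$. There are no further rules.

\paragraph{Simulating a transition.}
We determine when an edge is a legal step. Every non-auxiliary rule consumes at least $K$ objects from region 1 or region 3. So the only rules that the idle objects can enable are $A_4$, on an edge marked $\dagger$, and $A_5$, on an edge marked $*$.

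An edge marked $\dagger$ is therefore maximal if and only if region 2 holds at most $B$ objects, that is, $x=0$. An edge marked $*$ is maximal if and only if region 4 holds at most $B+U$ objects. The path for $\mathrm{zero}\ y$ increments $y$ before its marked edges and decrements it after them, so it can be traversed exactly when $y=0$.

Every slot satisfies $B-U<c<B$. So $\rX(c+U,c)$ is always enabled and adds $U$ objects to region 2. The rule $\rX(c,c+U)$ removes $U$ objects and is enabled exactly when $x\geq1$. The same holds for $\rY$ and $y$. The path for $\mathrm{put}$ adds $U+1$ objects and then removes $U$.

Thus the paths that can be traversed from the initial configuration are exactly those of the runs of the machine. At $\sv{q_f}$, region 2 holds $B+n$ objects with $n\geq1$, and region 4 holds $B$. On the final path, $A_4$ leaves $n+1\in S$ objects in region 2.

The last configuration has control $(0,K)$ and is halting. Indeed, the skin is empty, $A_5$ is disabled, and every other rule that takes nothing from the skin needs more than $K$ objects in region 3. So every element of $S$ is generated.

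\paragraph{Halting computations.}
It remains to show that every halting computation follows the graph. The rule $A_2$ delivers 3 objects to the skin and 1 to region 3. Every other rule makes exactly one delivery to regions 1 and 3, of at least $K-1$ objects. We call such a delivery \emph{large}. A large delivery to the skin is $M$, is $3K$, or lies in $[K-1,1.1K]$. A large delivery to region 3 is greater than $K$, except for that of $\rW(K,0)$. By $A_1$, at most two objects are ever idle in the skin.

\emph{Claim 1. The last step of a halting computation is the edge $(K,0)\to(0,K)$.}

By $A_1$ and $A_3$, the halting control has $z\leq2$ and $w\leq K$. So the last step delivers nothing to the skin. It must be one application of $\rW(K,0)$, with nothing idle in region 3. Then $w=K$, and $z=0$ because $A_2$ is disabled. This proves the claim.

\emph{Claim 2. A step that ends at a vertex $t\neq(0,K)$ is an edge into $t$, with the idle pair of that edge.}

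Suppose first that $t=(1,w)$, where $w$ is a slot or a slot plus $U$. Nothing is delivered to the skin, so one object is idle there. By $A_2$, at most two objects are idle in region 3. Hence exactly one rule is applied, and its delivery lies in $[w-2,w]$. This rule is neither $\rW(K,0)$ nor $A_5$, since $K+10\leq w\leq B+U-10$. The rule of an edge into $(1,w')$ delivers $w'$ or $w'-1$, and all such $w'$ are multiples of 10. So the rule belongs to an edge into $t$. The idle pair is $t$ minus the delivery, as required.

Suppose next that $t=(z,w)$ with $w\leq1$ and $z\leq1.1K$. There is no large delivery to region 3, and $A_2$ is applied at most once. Hence there is exactly one large delivery to the skin, and it lies in $[z-5,z]$.

The first coordinate of a vertex of this kind is $K$, or exceeds a slot or a slot plus $U$ by at most 2. By the freshness of the slots, the first coordinates of any two such vertices differ by at least 8. None of them lies in $[K+1,K+6]$ or $[B+1,B+6]$, so the rule is neither $A_3$ nor $A_4$. The rule of an edge into such a vertex $(z',w')$ delivers $z'-1$ or $z'-2$. So the rule belongs to an edge into $t$. Its delivery falls short of $z$ by at most 2, so $A_2$ was not applied, and the idle pair is that of the edge.

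Finally let $t=(M+B+2,0)$. Nothing is delivered to region 3, so $A_2$ is not applied. The deliveries to the skin sum to a number in $[M+B,M+B+2]$, which lies between $2.5K$ and $2.6K$. They must therefore be $M$ and one number in $[B,B+2]$. Only $\rE(q_f-2,M)$ and $A_4$ make such deliveries, and one object is idle. This proves the claim.

By the two claims and backward induction, a halting computation follows a path from $\sv{q_0}$ to $(0,K)$. Its result is therefore in $S$.
\end{proof}

\begin{theorem}\label{thm:17}
Every r.e.\ set is generated by a system with one symbol and seven membranes, and is accepted by a system with one symbol and four membranes.
\end{theorem}

\begin{proof}
We modify the system of Theorem~\ref{thm:14}, whose symbol we call $a$. In both parts the vertex $(M+B+2,0)$ and its edges are dropped. All new vertices have the forms already covered by Claim 2.

\paragraph{Generating.}
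Let the machine produce an element of $S$ itself in $y$. Add $[_5\,[_6\,[_7\,]_7\,]_6\,]_5$ inside the skin, and make region 7 the output region. Let $T=B+U+1$. Initially region 5 holds $T-1$ objects, and regions 6 and 7 are empty. Membrane 6 has the rules $(a^T,in)$ and $(a^{T-1},out)$, and membrane 7 has the rule $(a,in)$. Rules of type $\rV$ act like those of type $\rX$, but on region 5. The path for $\mathrm{put}$ and the final path become
\begin{gather*}
\sv q\ar\rE\sv c\ar\rV\sv{c+U}\ar\rE\sv{d+U+1}\ar\rV\sv d\ar\rE\sv e\ar\rE\sv{q'},\\
\sv{q_f}\ar\rE\sv c\ar\rV\sv{c+U}\ar\rE(K,0)\ar\rW(0,K),
\end{gather*}
with fresh slots, and with idle pair $(0,0)$ on the last edge.

The rules of membranes 6 and 7 do not involve regions 1 and 3. So the two claims hold for the rules that do involve them, with Claim 1 applied to the last step that uses such a rule.

The two $\rV$ edges of a $\mathrm{put}$ raise the content of region 5 from $T-1$ to $T$. In the next step these $T$ objects must move to region 6. In the step after that there are two possibilities. Either $T-1$ of them return to region 5 and one enters region 7, or all $T$ enter region 7. In the second case region 5 stays empty and no $\rV$ edge can be taken again, so the computation cannot halt. Hence each $\mathrm{put}$ in a halting computation adds exactly one object to region 7. The system generates $S$.

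\paragraph{Accepting.}
Return to four membranes, and use the final path $\sv{q_f}\ar\rE(K,0)\ar\rW(0,K)$. Region 2 starts with $B-10$ objects, to which the input $n$ is added, and $y$ starts at 0. We give the machine one transition with a new operation $\mathrm{take}$. Its path is
\[\sv q\ar\rE\sv{d+U}\ar\rX\sv d\ar\rE\sv c\ar\rX\sv{c+U+1}\ar\rE\sv{q'},\]
where $d$ is fresh and $c$ is the slot $B-10$, reserved for this purpose. This path removes one object from region 2. It can be traversed exactly when region 2 holds more than $B-10$ objects.

The machine repeats the pair $\mathrm{take}$, $\mathrm{inc}\ y$ any number of times. It then performs ten $\mathrm{put}$ operations and a $\mathrm{zero}\ x$. This succeeds exactly when $\mathrm{take}$ was performed $n$ times, and it leaves $(x,y)=(0,n)$. The machine now runs $C$ backwards, with the counters interchanged, from its final state to its initial state. That is, it reverses every transition and exchanges inc with dec. Finally it checks that $(x,y)=(0,m)$, emptying $y$ as it does so. By Theorem~\ref{thm:cm} this is possible if and only if $n\in S$.
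\end{proof}

\section{A lower bound for systems with one symbol}\label{sec:lower}

We now show that two membranes are too few. By the next theorem, they cannot generate $\{k+2^n:n\in\N\}$ for any $k$.

\begin{theorem}\label{thm:lower}
Let $\Pi$ have one symbol and at most two membranes. If $N(\Pi)$ is infinite, then it contains an infinite arithmetic progression.
\end{theorem}

\begin{proof}
Since $N(\Pi)$ is infinite, the symbol is in $E$, and some skin rule $\alpha$ brings in more objects than it sends out. In a halting configuration $\alpha$ is disabled, so the content of the skin is bounded. Thus there is an inner membrane, and it is the output membrane. It has no rule $(u,out)$, since such a rule would bound the output.

Write configurations as $(z,x)$, the numbers of objects in the skin and in the inner region. Each rule $\rho$ consumes $k_\rho\geq1$ objects from the skin and delivers $l_\rho\geq0$ to it. It changes $x$ by $g_\rho$, which is 0 for a skin rule and $k_\rho-l_\rho$ otherwise. Some rule $\beta$ has $g_\beta>0$. Let $k_0$ be the least $k_\rho$, and let $c$ bound all $k_\rho$ and $l_\rho$.

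\paragraph{A graph on the skin contents.}
Define a weighted graph on $\N$. Each nonempty multiset $\mu$ of rules and each $r$ with $0\leq r<k_0$ give an edge
\[r+\sum\mu_\rho k_\rho\ \longrightarrow\ r+\sum\mu_\rho l_\rho\qquad\text{of weight }\sum\mu_\rho g_\rho.\]
If $x\geq cz+c$, the steps from $(z,x)$ are exactly the edges leaving $z$, and $x$ changes by the weight. The weight is at most $cz$ in absolute value.

Let $D=k_\beta l_\alpha-k_\alpha l_\beta$, which is positive. The equations $ak_\alpha+bk_\beta=A$ and $al_\alpha+bl_\beta=A'$ have the solution
\[a=(A'k_\beta-Al_\beta)/D,\qquad b=(Al_\alpha-A'k_\alpha)/D.\]
This has two consequences.
\begin{enumerate}
\item[(i)] Taking $A=A'=D$ gives a multiset $\nu$ of positive weight that consumes $D$ objects from the skin and delivers $D$ objects to it.
\item[(ii)] There is a $Z_0\geq c$ with the following property. If $z\to z'$ is an edge, $u\equiv z$ and $u'\equiv z'\pmod D$, $u,u'\geq Z_0$, and $|u-u'|<D$, then there is an edge $u\to u'$ of positive weight.
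\end{enumerate}
To see (ii), keep $r$, reduce all multiplicities modulo $D$, and make up the difference with $a$ copies of $\alpha$ and $b$ copies of $\beta$. The required $A$ and $A'$ are multiples of $D$ that lie within a constant of $u$. So $a$ and $b$ are integers, and both are at least $u/D-O(1)$.

Call a step \emph{abrupt} if it applies some rule $\kappa$ with $l_\kappa=0$ at least $Dk_\alpha$ times. Fewer than $k_\alpha$ objects are ever idle in the skin, so a step from $z$ to $z'$ that is not abrupt satisfies $z\leq cz'+O(1)$. Choose $Z\geq Z_0$ so that, starting from any $z>Z$, the skin content stays at least $Z_0$ throughout $D+1$ consecutive steps that are not abrupt.

\paragraph{Pumping a computation.}
Choose $B$ large in terms of $\Pi$ and $Z$. Take a halting computation $(z_i,x_i)$, $0\leq i\leq T$, with $x_T$ large in terms of $B$. Then $z_T<k_0$. Let $t<T$ be the last index with $z_t>Z$ or $x_t\leq B$. Every step that starts after time $t$ is an edge.

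Suppose that some $z_i$ with $i>t$ lies on a closed walk of positive weight, with vertices below $Z+D$ and length at most $Z+D$. Since $x_i>B$, this walk can be inserted any number of times. The later steps remain legal with a larger $x$, and the last configuration remains halting. This gives an arithmetic progression. We find such a walk in the first two of the following three cases.

\emph{Case 1: $z_t\leq Z$.} Then $x_{t+1}\leq B+cZ$. So the walk from $z_{t+1}$ to $z_T$ has vertices at most $Z$ and weight greater than $(Z+1)cZ$. When it is decomposed into a simple path and simple cycles, one of the cycles has positive weight.

\emph{Case 2: $z_t>Z$, and no step from time $t$ on is abrupt.} Then $z_{t+1},\dots,z_{t+D+1}$ are all at least $Z_0$. Two of them, $z_i$ and $z_j$ with $i<j$, are congruent modulo $D$. For $i\leq s\leq j$, let $u_s$ be the least number that is at least $z_i$ and is congruent to $z_s$. By (ii), $u_i,\dots,u_j$ is a closed walk through $z_i$ of positive weight.

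\emph{Case 3: some step from time $t$ on is abrupt, with rule $\kappa$.} In that step, replace $Dk_\alpha$ applications of $\kappa$ by $Dk_\kappa$ applications of $\alpha$. Neither rule takes objects from the inner region, so the idle objects are unchanged and the step is still maximal. The skin receives $h=Dk_\kappa l_\alpha$ extra objects, and $x$ falls short of its old value by at most $Dc^2$.

Add $h/D$ copies of $\nu$ to every later step. These steps are legal because $B$ is large, and they lead to the skin content $z_T+h$. Now take any number of steps that consist of $h/D$ copies of $\nu$, leaving $z_T$ objects idle. Then apply $\kappa$ exactly $h/k_\kappa$ times in one step. The resulting configuration is halting, and the results form an infinite arithmetic progression.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:17} shows that the families generated and accepted by symport/antiport P systems with one symbol are both $NRE$. Theorems~\ref{thm:31}, \ref{thm:22} and~\ref{thm:14} give computational completeness whenever $s\geq3$ or $sm\geq4$, and Theorem~\ref{thm:lower} rules it out for $s=1$ and $m\leq2$. The rules in Theorem~\ref{thm:31} do not depend on the set being generated. So there is a fixed maximally parallel multiset rewriting system on three symbols for which it is undecidable whether a given multiset has a halting computation.

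We have not decided the cases of two symbols with one membrane and of one symbol with three membranes. We also do not know whether the superfluous objects in Theorems~\ref{thm:31} and~\ref{thm:14} can be avoided. Finally, our rules move large numbers of objects, and we have made no attempt to reduce their size or their number.

\end{document}
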